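\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,microtype}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\title{The moments of split greatest common divisors via Kraft's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(u_n)_n$ be a non-degenerate Lucas sequence. Jha, Nath and Tron bounded the moments $\sum_{n\le x}\gcd(n,u_n)^\lambda$ from above and, when the characteristic roots are units, from below; under two conjectures their bounds match. We give a simpler proof of both their conditional and their unconditional theorem, valid for every real $\lambda>0$. The upper bounds come from the fact that the probabilities of disjoint events add up to at most $1$, and the two lower bounds come from a single construction.
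\end{abstract}

\maketitle

\section{The problem and set-up}

How large is the greatest common divisor of the $n$-th terms of two linear recurrences? For $\gcd(2^n-1,3^n-1)$ the question leads to the Subspace theorem \cite{BCZ03}, and its geometric versions lead to Vojta's conjecture \cite{Si05}. When one of the recurrences is $n$ itself, the underlying group is $\mathbb G_{\mathrm a}\times\mathbb G_{\mathrm m}$ or a twist of it, and multiplicative number theory gives access to the average size of the GCD.

Fix coprime nonzero integers $a_1,a_2$, and define the \emph{Lucas sequence} $(u_n)_n$ by $u_0=0$, $u_1=1$ and $u_n=a_1u_{n-1}+a_2u_{n-2}$. It is always taken to be \emph{non-degenerate}: the quotient of the two roots of $X^2-a_1X-a_2$ is not a root of unity. With $\log_k$ the $k$-fold iterated logarithm, put
\[
g(n):=\gcd(n,u_n),\qquad L(x):=x^{\log_3x/\log_2x}.
\]

Sanna \cite{Sa18} found asymptotic formulas for the moments of $\log g(n)$ and asked about those of $g(n)$. Mastrostefano \cite{Ma19} saved a factor $\exp((1+o(1))\sqrt{\log x\log_2x})$ over the trivial bound. The two theorems below are due to Jha, Nath and Tron \cite[Th.~1.3 and 1.4]{JNT24}, who state them for integer $\lambda$. The conjectures in the first one are the same as theirs, and are recalled where they are used.

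\begin{theorem}\label{cond}
Fix $\lambda>0$ and let $x\to+\infty$. Under Conjecture \ref{conjrank},
\[
\sum_{n\le x}g(n)^\lambda\le x^{\lambda+1}/L(x)^{1+o(1)}.
\]
If $a_2=\pm1$, the reverse inequality holds under Conjecture \ref{conjsmooth}. Hence, if $a_2=\pm1$ and both conjectures hold, the sum equals $x^{\lambda+1-(1+o(1))\log_3x/\log_2x}$.
\end{theorem}

\begin{theorem}\label{uncond}
Fix $\lambda>0$ and let $x\to+\infty$. Unconditionally,
\[
\sum_{n\le x}g(n)^\lambda\le x^{\lambda+1}/L(x)^{1/2+o(1)}.
\]
If $a_2=\pm1$, the sum is at least $x^{\lambda+0.715}$ for all large $x$.
\end{theorem}

The purpose of this note is to simplify the proof of these results, above all that of the upper bounds. In \cite{JNT24} these are obtained, following the work of Luca--Tron \cite{LT15} and Sanna \cite{Sa17} on the integers $n$ dividing $u_n$, by separating two cases according to the size of $n/\gcd(n,z(n))$, where $z$ is the rank of appearance. One case rests on a theorem of Gordon--Pomerance \cite{GP91}. The other requires a separate theorem on large values of $\gcd(n,z(n))$, which is modelled on work of Pollack and uses the Brun--Titchmarsh and Hardy--Ramanujan inequalities.

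Our upper bounds need neither the case distinction nor any of these results. Suppose that $n\mid u_n$, and reveal the exponents in the factorization of $n$ from the smallest prime upwards. Apart from finitely many primes, whether the next prime is allowed to occur is decided by the exponents already seen. The exponents at the allowed primes therefore form a prefix code, and Kraft's inequality bounds the number of such $n$ by an Euler product (Lemma \ref{kraft}). What remains is a sum over the prime factors of a single term $u_m$, for which Mertens' estimate suffices.

For the lower bounds we use, as \cite{JNT24} does, a construction going back to Erd\H os \cite{Er35}. One version of it serves for both theorems. Multiplying by a power of $2$ puts the integers constructed into $(x/2,x]$, and this replaces an argument in \cite{JNT24} that uses Karamata's theorem and Conjecture \ref{conjrank}.

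Theorem \ref{cond} and the upper bound in Theorem \ref{uncond} are proved in Sections \ref{upper} and \ref{condlower}. The numerical exponent $0.715$ depends, here as in \cite{JNT24}, on Lichtman's equidistribution theorem for primes \cite{Li22}, which we quote and do not simplify. The passage from that theorem to smooth shifted primes in a fixed progression, for which \cite{JNT24} asks the reader to adapt a proof in \cite{Li22}, is carried out in full in Section \ref{uncondlower}.

\section{Preliminaries on Lucas sequences}

The letter $p$ denotes a prime, $v_p$ is the $p$-adic valuation, and an integer is \emph{$y$-smooth} if it has no prime factor above $y$. Implied constants may depend on $a_1,a_2,\lambda$, and $x$ is always large. We set $\delta:=\log_3x/\log_2x$, so that $L(x)=x^\delta$.

For $m$ coprime to $a_2$, the \emph{rank of appearance} $z(m)$ is the least $n\ge1$ with $m\mid u_n$. Let $\Delta:=a_1^2+4a_2\neq0$ and $p^*:=p-(\Delta/p)$, where $(\Delta/p)$ is the Kronecker symbol.

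\begin{lemma}\label{basic}
Let $m,n,a$ be positive integers.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{rank} We have $m\mid u_n$ exactly when $\gcd(m,a_2)=1$ and $z(m)\mid n$.
\item\label{law} If $p\nmid a_2$, then $z(p)\mid p^*$ and $z(p^a)\mid p^{a-1}z(p)$.
\item\label{few} The integer $u_n$ has $O(n)$ prime factors.
\item\label{down} The integer $p^*$ is $\max(p,3)$-smooth. If $p\nmid2\Delta$, its prime factors are less than $p$.
\item\label{crit} If $a_2=\pm1$ and $p^*\mid n$ for every $p\mid n$, then $n\mid u_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts \ref{rank} and \ref{law} are the classical laws of appearance and repetition \cite[Ch.~1]{Ri00}. Part \ref{few} follows from $0<|u_n|\le e^{O(n)}$, and \ref{down} holds because $p+1$ is even for odd $p$. For \ref{crit}, let $p^a\mid n$. As $p^*$ is either equal or coprime to $p$, we have $p^{a-1}p^*\mid n$, so $p^a\mid u_n$ by \ref{rank} and \ref{law}.
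\end{proof}

\section{The upper bound}\label{upper}

For $0<\eta\le1/2$ define
\[
K(\eta):=\max_{1\le m\le x}\ \sum_{p\mid u_m}p^{\eta-1}.
\]
We shall twice use the inequality $1-t\ge e^{-2t}$, valid for $0\le t\le2^{-1/2}$.

The next lemma is the main point of the paper. It combines Rankin's trick with the probabilistic proof of Kraft's inequality \cite{Kr49}. Counting integers by revealing their exponents one at a time is also the idea of Wirsing's bound for perfect numbers \cite{Wi59}.

\begin{lemma}\label{kraft}
Uniformly for $0<\eta\le1/2$ and integers $1\le k\le x$,
\[
\#\{d\le x/k:\ d\mid u_{kd}\}\ll(x/k)^{1-\eta}e^{2K(\eta)}.
\]
\end{lemma}

\begin{proof}
Put $\sigma:=1-\eta$. Take independent random variables $X_p$, one for each prime, with $\mathbb P(X_p=i)=(1-p^{-\sigma})p^{-i\sigma}$ for $i=0,1,2,\dots$. To each $d$ being counted attach the event
\[
E_d:=\{X_p=v_p(d)\text{ for every }p\mid2\Delta u_{kd}\}.
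\]
All prime factors of $d$ divide $u_{kd}$, so
\[
\mathbb P(E_d)=d^{-\sigma}\prod_{p\mid2\Delta u_{kd}}(1-p^{-\sigma})\gg(x/k)^{-\sigma}e^{-2K(\eta)}.
\]
It is therefore enough to show that these events are pairwise disjoint.

Given $d\ne d'$, let $p$ be the least prime with $v_p(d)\ne v_p(d')$, say $v_p(d)>v_p(d')$. Then $p\mid d\mid u_{kd}$. We claim that also $p\mid2\Delta u_{kd'}$. Indeed, if $p\nmid2\Delta$, then $z(p)$ is composed of primes less than $p$ by Lemma \ref{basic}\ref{law} and \ref{down}. At those primes $kd$ and $kd'$ have the same valuations, so $z(p)\mid kd$ implies $z(p)\mid kd'$, that is, $p\mid u_{kd'}$. Thus $E_d$ and $E_{d'}$ both prescribe $X_p$, and they prescribe different values.
\end{proof}

Every $n\le x$ can be written as $n=kd$ with $d=g(n)$, and then $d\mid u_{kd}$. Hence, for $0<\eta\le\min(1,\lambda)/2$,
\begin{equation}\label{master}
\sum_{n\le x}g(n)^\lambda\ll e^{2K(\eta)}\sum_{k\le x}(x/k)^{\lambda+1-\eta}\ll x^{\lambda+1-\eta}e^{2K(\eta)}.
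\end{equation}
We now look for $\eta$ as large as possible with $K(\eta)=o(\log L(x))$. The following computation comes from the theory of pseudoprimes \cite{Po81,GP91}.

\begin{lemma}\label{primesum}
For fixed $c>0$ we have $K(c\delta)\le\exp\big(O_c((\log_2x)^{2c}\log_3x)\big)$.
\end{lemma}

\begin{proof}
Let $m\le x$ and $\eta:=c\delta$, which is at most $1/4$ for large $x$. By Lemma \ref{basic}\ref{few}, at most $Ch$ primes have rank $h$, for some constant $C$. For each of them $p^*$ is a multiple of $h$ and $p\ge p^*/2$, and the map $p\mapsto p^*$ is at most three-to-one. Therefore
\[
\sum_{p\mid u_m}p^{\eta-1}\ll\sum_{h\mid m}\sum_{i\le Ch}(ih)^{\eta-1}\ll\frac1\eta\sum_{h\mid m}h^{2\eta-1}\le\frac1\eta\exp\Big(2\sum_{p\mid m}p^{2\eta-1}\Big).
\]
Since $m$ has $O(\log x)$ prime factors,
\[
\sum_{p\mid m}p^{2\eta-1}\le(\log x)^{2\eta}\Big(\sum_{p\le\log x}\frac1p+O(1)\Big)\ll(\log_2x)^{2c}\log_3x.
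\]
Finally, $\log(1/\eta)\ll_c\log_3x$.
\end{proof}

For fixed $c<1/2$ the lemma gives $K(c\delta)\le(\log x)^{o(1)}$, so \eqref{master} bounds the moment by $x^{\lambda+1}/L(x)^{c+o(1)}$. Letting $c\to1/2$ proves the upper bound in Theorem \ref{uncond}.

\medskip

To go beyond $1/2$ we use the analogue for Lucas sequences of a conjecture of Pomerance \cite{Po81}, as formulated in \cite[\S3]{JNT24}.

\begin{conjecture}\label{conjrank}
As $t\to+\infty$, uniformly in $h\ge1$,
\[
\#\{n\le t:\ \gcd(n,a_2)=1,\ z(n)=h\}\le t/L(t)^{1+o(1)}.
\]
\end{conjecture}

If $u_m$ had too many small prime factors, their products would contradict this bound. The next lemma makes this precise.

\begin{lemma}\label{primesumcond}
Assume Conjecture \ref{conjrank}. For fixed $0<c<1$ we have $K(c^2\delta)\le(\log x)^{c+o(1)}$.
\end{lemma}

\begin{proof}
Let $m\le x$ and $Y:=\exp((\log_2x)^6)$. The primes above $Y$ contribute at most $Y^{-\delta}K(2\delta)$ to $\sum_{p\mid u_m}p^{c^2\delta-1}$. This is $o(1)$ by Lemma \ref{primesum}, as $\delta\log Y=(\log_2x)^5\log_3x$.

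Let $p_1<p_2<\cdots$ be the prime factors of $u_m$ up to $Y$, and let $j:=\lceil\log x\rceil$. For $t=p_i^j$ we have $\log_2t=\log_2x+O(\log_3x)$, so that $L(t)=t^{(1+o(1))\delta}$ uniformly in $i$. A product of $j$ distinct primes among $p_1,\dots,p_i$ is at most $t$ and divides $u_m$, so its rank is at most $x$. If $i\ge j$, the conjecture thus gives
\[
(i/j)^j\le\binom ij\le x\,p_i^{\,j(1-c\delta)}.
\]
Taking $j$-th roots we get $p_i^{c\delta-1}\le ej/i$, which is also true, trivially, for $i<j$. Since $p_i\ge i$,
\[
\sum_ip_i^{c^2\delta-1}=\sum_i\big(p_i^{c\delta-1}\big)^c\,p_i^{c-1}\le(ej)^c\sum_{i\le Y}\frac1i\ll(\log x)^c(\log_2x)^6.\qedhere
\]
\end{proof}

Now \eqref{master} with $\eta=c^2\delta$ bounds the moment by $x^{\lambda+1}/L(x)^{c^2+o(1)}$. Letting $c\to1$ proves the upper bound in Theorem \ref{cond}.

\begin{remark}
The case $k=1$ of Lemma \ref{kraft} and Lemma \ref{primesum} also give the theorem of Luca--Tron and Sanna, $\#\{n\le x:n\mid u_n\}\le x/L(x)^{1/2+o(1)}$.
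\end{remark}

\section{The conditional lower bound}\label{condlower}

From here on $a_2=\pm1$. Let $\Psi(X,Y)$ count the $Y$-smooth positive integers up to $X$, and let $\Pi^*(X,Y)$ count the primes $p\le X$ for which $p^*$ is $Y$-smooth.

Erd\H os's construction \cite{Er35} was brought to Lucas sequences by Alba Gonz\'alez--Luca--Pomerance--Shparlinski \cite{ALPS12}. The form below is close to the one used by Kalmynin \cite{Ka17} for Nov\'ak--Carmichael numbers.

\begin{lemma}\label{construct}
Let $y:=\log x/(\log_2x)^4$. Uniformly for $y\le T\le\exp((\log_2x)^2)$,
\[
\sum_{n\le x}g(n)^\lambda\ge\frac{x^{\lambda+1}}{L(x)^{o(1)}}\left(\frac{\Pi^*(T,y)}{T\log x}\right)^{\log x/\log T}.
\]
\end{lemma}

\begin{proof}
Set
\[
M:=\prod_{p\le y}p^{\lceil2\log T\rceil},\qquad r:=\left\lfloor\frac{\log(x/M)}{\log T}\right\rfloor.
\]
Chebyshev's estimate gives $\log M\ll y\log T\le\log x/(\log_2x)^2$, so $MT=L(x)^{o(1)}$. Let $\mathcal P$ be the set counted by $\Pi^*(T,y)$. It contains all primes up to $y$ by Lemma \ref{basic}\ref{down}. Every $y$-smooth integer up to $T+1$ divides $M$, so $p^*\mid M$ for all $p\in\mathcal P$.

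Let $s$ be a product of $r$ odd primes from $\mathcal P$, with repetitions allowed. Then $Ms\le x$, so $n:=2^iMs$ lies in $(x/2,x]$ for some $i\ge0$. All prime factors of $n$ belong to $\mathcal P$, hence $g(n)=n$ by Lemma \ref{basic}\ref{crit}. Different $s$ give different $n$, because $s$ is odd. As $2r\le\log x$ and $T^r\ge x/(MT)$, the number of values of $s$ is at least
\[
\frac{(\#\mathcal P-1)^r}{r!}\ge\left(\frac{\#\mathcal P}{\log x}\right)^r\ge\frac x{MT}\left(\frac{\#\mathcal P}{T\log x}\right)^{\log x/\log T}.
\]
Each of them contributes at least $(x/2)^\lambda$ to the moment.
\end{proof}

The second hypothesis of Theorem \ref{cond}, taken from \cite[\S4]{JNT24}, is a variant of a conjecture of Pomerance \cite{Po80} on the smoothness of $p-1$.

\begin{conjecture}\label{conjsmooth}
The bound $\Pi^*(X,Y)\gg\Psi(X,Y)/\log X$ holds whenever $X\ge Y\to+\infty$ and $\log X/\log Y\sim\sqrt{\log X}$.
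\end{conjecture}

By Canfield--Erd\H os--Pomerance \cite{CEP83}, we have $\Psi(X,Y)=XU^{-(1+o(1))U}$ when $U:=\log X/\log Y\to+\infty$ and $Y\ge(\log X)^2$. Take $X=T=\exp((\log_2x)^2)$ and $Y=y$. Then $U\sim\log_2x=\sqrt{\log T}$, so the conjecture applies and yields
\[
\frac{\Pi^*(T,y)}{T\log x}\ge\exp\big(-(1+o(1))\log_2x\log_3x\big).
\]
Raised to the power $\log x/(\log_2x)^2$, the right-hand side becomes $L(x)^{-1+o(1)}$. Lemma \ref{construct} now completes the proof of Theorem \ref{cond}.

\section{The unconditional lower bound}\label{uncondlower}

In place of Conjecture \ref{conjsmooth} we use the following weak form of \cite[Th.~5.1]{JNT24}, which is proved below.

\begin{lemma}\label{shifted}
Let $\beta:=0.2844$ and fix an integer $b\ge1$. As $T\to+\infty$, there are $T^{1-o(1)}$ primes $p\le T$ such that $p-1$ is a $T^\beta$-smooth multiple of $b$.
\end{lemma}

For $b=4|\Delta|$ these primes have $p^*=p-1$, by quadratic reciprocity. Choosing $T=y^{1/\beta}$, we get $\Pi^*(T,y)/(T\log x)=T^{-\beta+o(1)}$. Lemma \ref{construct} then gives
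\[
\sum_{n\le x}g(n)^\lambda\ge x^{\lambda+1-\beta+o(1)}\ge x^{\lambda+0.715},
\]
which is the lower bound in Theorem \ref{uncond}.

\medskip

We deduce Lemma \ref{shifted} from the following special case of \cite[Th.~1.4]{Li22}, in which $\pi(X;q,1)$ counts the primes up to $X$ that are $1$ modulo $q$.

\begin{theorem}[Lichtman]\label{lichtman}
Let $\varepsilon,A>0$, and suppose that
\[
QR<X^{1/2+\varepsilon},\qquad QS^2<X^{1/2-2\varepsilon},\qquad S^2<R<X^{1/32-\varepsilon}.
\]
Then, for any arithmetic functions $f_1,\dots,f_4$ of absolute value at most $1$,
\[
\sum_{q\le Q}\sum_{r\le R}\sum_{s,t\le S}f_1(q)f_2(r)f_3(s)f_4(t)\left(\pi(X;qrst,1)-\frac{\pi(X)}{\varphi(qrst)}\right)\ll_{\varepsilon,A}\frac X{(\log X)^A}.
\]
\end{theorem}

The method is that of \cite{Fr89,BH98} and \cite[\S3]{Li22}: one writes $p-1$ as a small factor times $mn$, with $m$ and $n$ of the same size, and shows that each of $m,n$ is smooth more than half of the time. The hypotheses above force $Q^2RS^2<X^{1-\varepsilon}$, so $m$ is slightly too long to play the role of $q$. We therefore add a step, in which a small prime is split off from $m$ by Tur\'an's inequality, in the manner of K\'atai \cite{Ka86}.

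\begin{proof}[Proof of Lemma \ref{shifted}]
As $\beta>15/(32\sqrt e)=0.28431\ldots$, we can fix $0<\gamma<1/100$ such that $\mu:=15/32+\gamma$ satisfies $\kappa:=1-2\log(\mu/\beta)>0$. Implied constants may depend on $b$ and $\gamma$. Put
\[
D:=T^{1/64-\gamma/2},\qquad J:=(T^\mu/\log T,\ T^\mu\log T],
\]
so that $T^\mu D^2=T^{1/2}$. Let $p,r,s,t$ run over primes with $p\in(T/2,T]$, $r\in(D^2,2D^2]$ and $s,t\in(D,2D]$. Define
\begin{gather*}
F(m):=\#\{(p,r,s,t):\ brstm\mid p-1\},\\
B:=\big(\pi(T)-\pi(T/2)\big)\sum_{r,s,t}\frac1{rst}\asymp\frac T{(\log T)^4}.
\end{gather*}
For $m\le2T^\mu\log T$, the Brun--Titchmarsh inequality gives
\begin{equation}\label{bt}
F(m)\ll B/\varphi(m).
\end{equation}
We also use the standard estimates
\begin{equation}\label{phi}
\sum_{m\le V}\frac{m^2}{\varphi(m)^2}\ll V,\qquad\sum_{k\le V}\frac1{\varphi(bk)}=c_b\log V+O(1)\qquad(V\ge1),
\end{equation}
where $c_b>0$. The second follows on writing $k\varphi(b)/\varphi(bk)$ as the sum of $1/\varphi(d)$ over the squarefree $d\mid k$ coprime to $b$.

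\smallskip
\textbf{Step 1: symmetry.} Let $\chi(m):=1$ if $m$ is $T^\beta$-smooth, and $\chi(m):=-1$ otherwise. Consider the solutions of $p-1=brstmn$ with $m,n\in J$, and let $G$ be the number of those with $\chi(m)=\chi(n)=1$. A given $p$ occurs in $T^{o(1)}$ solutions by the divisor bound, so it suffices to prove $G\gg B$.

Clearly $G$ is at least the sum of $(\chi(m)+\chi(n))/2$ over all solutions, and by symmetry this equals the sum of $\chi(m)$. Since $mn\asymp T^{2\mu}$, the condition $n\in J$ is automatic unless $m$ is within a bounded factor of an endpoint of $J$. By \eqref{bt} and \eqref{phi},
\begin{equation}\label{step1}
G\ge\sum_{m\in J}\chi(m)F(m)+O(B).
\end{equation}

\smallskip
\textbf{Step 2: splitting off a prime.} Fix a small $\varepsilon<\gamma/100$. Let $w$ run over the primes in $(T^{3\varepsilon},T^{\gamma/2}]$, let $\nu(m)$ count those dividing $m$, and put $H:=\sum_w1/w=\log(\gamma/(6\varepsilon))+o(1)$. Tur\'an's inequality states that $\sum_{m\le V}(\nu(m)-H)^2\ll VH$ for $V\ge T^\gamma$. By Cauchy--Schwarz, \eqref{bt} and \eqref{phi}, applied on each of $O(\log_2T)$ dyadic intervals,
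\[
\sum_{m\in J}\left|1-\frac{\nu(m)}H\right|F(m)\ll H^{-1/2}B\log_2T,
\]
with a constant independent of $\varepsilon$. We may thus insert the weight $\nu(m)/H$ in \eqref{step1} and write $m=wk$, noting that $\chi(wk)=\chi(k)$.

Let $W$ be the power of $2$ with $W<w\le2W$. Replacing the condition $wk\in J$ by $Wk\in J$ affects, for each $w$, at most two dyadic ranges of $k$, and so costs $O(H^{-1}\sum_wB/w)=O(B)$. Hence, for large $T$,
\begin{equation}\label{step2}
G\ge\frac1H\sum_w\ \sum_{k:\,Wk\in J}\chi(k)F(wk)+O(H^{-1/2}B\log_2T).
\end{equation}

\smallskip
\textbf{Step 3: equidistribution.} For each of the $O(\log T)$ values of $W$, apply Theorem \ref{lichtman} at $X=T$ and $X=T/2$, with $A=6$, to the four variables $k,bwr,s,t$, taking
\[
Q=T^\mu(\log T)/W,\qquad R=4bWD^2,\qquad S=2D.
\]
The coefficients are bounded by $1$, since $w<r$ means that $bwr$ determines $w$ and $r$. The hypotheses hold because
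\[
QR=4bT^{1/2}\log T,\qquad QS^2\le8T^{1/2-3\varepsilon}\log T,\qquad S^2<R\le4bT^{1/32-\gamma/2}.
\]
As $w,r,s,t$ are large primes, $\varphi(bkwrst)=(1+o(1))\varphi(bk)wrst$ uniformly. So \eqref{step2} becomes
\begin{equation}\label{step3}
G\ge\frac BH\sum_w\frac1w\sum_{k:\,Wk\in J}\frac{\chi(k)+o(1)}{\varphi(bk)}+O(H^{-1/2}B\log_2T).
\end{equation}

By \eqref{phi}, the sum of $1/\varphi(bk)$ over the range of $k$ is $(2c_b+o(1))\log_2T$. If $\chi(k)=-1$, then $k=\ell k'$ for a prime $\ell\in(T^\beta,T^\mu]$, and $\varphi(bk)\ge(\ell-1)\varphi(bk')$. By \eqref{phi} and Mertens' estimate, such $k$ contribute to that sum at most
\[
(2c_b+o(1))\log_2T\sum_{T^\beta<\ell\le T^\mu}\frac1{\ell-1}=\big(2c_b\log(\mu/\beta)+o(1)\big)\log_2T.
\]
The inner sum in \eqref{step3} is therefore at least $(2c_b\kappa+o(1))\log_2T$, and
\[
G\ge\big(2c_b\kappa+O(H^{-1/2})+o(1)\big)B\log_2T.
\]
Choosing $\varepsilon$ small enough makes $H$ as large as we please, so $G\gg B$ as required.
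\end{proof}

\begin{remark}
The recent preprint \cite{OA26} obtains the conclusion of Lemma \ref{shifted} for $b=1$ and every fixed $\beta>0$. That statement does not control $(\Delta/p)$, and we have not used it. A version for $b=4|\Delta|$ would, through Lemma \ref{construct}, raise the exponent $\lambda+0.715$ to $\lambda+1-o(1)$.
\end{remark}

\end{document}
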